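\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\AAA}{{\sf A}}

\begin{document}

\title[A Deterministic Birthday Bound]
{A Deterministic Birthday Bound for Hidden Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $f$ a function on $G$ which hides an unknown subgroup $H$ of index $i$. By the birthday paradox, a randomized algorithm can decide whether $H$ is trivial from $O(\sqrt i)$ values of $f$ on average. Nayak asked whether there is a deterministic algorithm with a similar dependence on $H$. We prove that $O(\sqrt i\log 2i)$ deterministic queries suffice for every finite group. For solvable groups, and more generally for groups whose non-abelian composition factors are bounded, we obtain the optimal bound $O(\sqrt i)$; whether the logarithm can always be removed remains open. We also give algorithms which find all of $H$. Their query complexity is optimal for the class of solvable groups and within a factor $O(\log 2i)$ of optimal for the class of all finite groups.
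\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of order $n$ and $H$ a subgroup of order $m$ and index $i=n/m$. A function $f$ on $G$ is said to \emph{hide} $H$ if $f(x)=f(y)$ exactly when $xH=yH$. In the hidden subgroup problem, $G$ is known, nothing is known about $H$, and one may query values of $f$. The \emph{detection} problem is to produce a nontrivial element of $H$ or to report correctly that $H=1$. The \emph{identification} problem is to determine $H$. The cost of an algorithm is the number of its queries. Simon's problem \cite{Si} and the discrete logarithm problem are special cases.

Among $O(\sqrt i)$ random elements of $G$, two are likely to lie in the same coset of $H$. This gives a randomized detection algorithm of expected cost $O(\sqrt i)$. Nayak \cite{Na} asked whether a deterministic algorithm can have a similar dependence on $H$ and, in the strongest form of the question, whether it can have cost $O(\sqrt i)$.

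Ye and Li \cite{YL} answered this for abelian groups, where they also solved the identification problem with $O(\sqrt{i\log 2m}+\log m)$ queries. For arbitrary groups, Nayak proved the bound $O(\sqrt{n\log n})$. He improved it to $O(\sqrt{r\log r})$ for detection when $G$ has a subgroup of order $r\ge i$, which gives $O(\sqrt{i\log i})$ for supersolvable groups. He also obtained $O(\sqrt{i\log i}\,\log m)$ for identification when $H$ has a complement in $G$. In general there need not be any subgroup of order close to $i$. For instance, if $p$ is a large prime, $G=SL_2(p)$, and $m=(p-1)/2$, then all proper subgroups of $G$ have order less than $i$, and these results give nothing better than $i^{3/4}$.

Our main result attains the exponent $1/2$ with no hypothesis on $G$ or $H$. Throughout, logarithms are to base $2$ and implied constants are absolute.

\begin{thm}\label{main}
For every finite group $G$ there are deterministic algorithms which solve
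\begin{enumerate}[\rm(i)]
\item the detection problem with $O(\sqrt i\log 2i)$ queries;
\item the identification problem with $O(\sqrt{i\lambda}+\lambda)$ queries, where $\lambda=\log (2i)\log (2m)$.
\end{enumerate}
\end{thm}

For solvable groups, the factors $\log 2i$ can be omitted.

\begin{thm}\label{solvable}
For every finite solvable group $G$ there are deterministic algorithms which solve
\begin{enumerate}[\rm(i)]
\item the detection problem with at most $16\sqrt i$ queries;
\item the identification problem with at most $20\sqrt{i\log 2m}+4\log m$ queries.
\end{enumerate}
\end{thm}

Elementary abelian groups show that both parts of Theorem \ref{solvable} are best possible up to constants; see Proposition \ref{lower} for (i) and Canonne, Chen, and Mestre \cite[Theorem 2]{CCM} for (ii). The algorithms of Theorem \ref{solvable} are explicit once a composition series is given. Those of Theorem \ref{main} use sequences of queries whose existence is proved by counting, and we make no claim about the time needed to find them.

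Neither theorem depends on the classification of finite simple groups. Using a consequence of the classification, we extend the bound $O(\sqrt i)$ for detection to groups with bounded non-abelian composition factors, and we improve Theorem \ref{main}(i) for groups with no composition factor of Lie type, see Corollary \ref{factors}. For groups with large non-abelian composition factors we fall short of the strongest form of Nayak's question by a factor of at most $\log 2i$, and we do not know whether some loss is necessary.

\section{Subgroups of Given Index}

A group of order $n$ may have as many as $n^{c\log n}$ subgroups, so a union bound over all of them cannot give an estimate which depends on $i$ alone. In this section we bound the number of subgroups of a given index. We also show that, for detection, $G$ can be replaced by a subgroup of order at most $i^2$.

\begin{lem}\label{chain}
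Let $G$ be a finite group, $I$ a positive integer, and $N$ the intersection of all subgroups of $G$ of index at most $I$. Then there is a chain
$$N=G_0<G_1<\cdots<G_t=G$$
with $[G_j:G_{j-1}]\le I$ for $1\le j\le t$.
\end{lem}

\begin{proof}
Let $M_1,\ldots,M_s$ be the subgroups of index at most $I$. Since $[L:L\cap M_j]\le I$ for every $L\le G$, each term of
$$G\ge M_1\ge M_1\cap M_2\ge\cdots\ge M_1\cap\cdots\cap M_s=N$$
has index at most $I$ in the one before it. Now delete repetitions.
\end{proof}

\begin{prop}\label{count}
A group $G$ of order $im$ has at most $i^{2\log m}$ subgroups of index $i$.
\end{prop}

\begin{proof}
Take the chain of Lemma \ref{chain} with $I=i$. For a subgroup $K$ with $N\le K\le G$ and $|K|\le m$, let $a(K)$ be the number of subgroups of index $i$ in $G$ which contain $K$. We prove by downward induction on $|K|$ that
\begin{equation}\label{induct}
a(K)\le i^{2\log(m/|K|)}.
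\end{equation}
This suffices, since every subgroup of index $i$ contains $N$. The case $|K|=m$ is clear.

Suppose $|K|<m$. Then $[G:K]>i$, whereas $[G_0:G_0\cap K]=1$. Let $j\ge1$ be minimal such that $[G_j:G_j\cap K]>i$, and put $L=G_j$. By minimality,
$$[L:L\cap K]\le [L:G_{j-1}]\,[G_{j-1}:G_{j-1}\cap K]\le i^2.$$
Let $R$ be a set of representatives for the nontrivial left cosets of $L\cap K$ in $L$. Thus $|R|<i^2$ and $R\cap K=\emptyset$.

If $H\ge K$ has index $i$ in $G$, then $[L:L\cap H]\le i<[L:L\cap K]$. Hence $L\cap H$ properly contains $L\cap K$, and so $H$ contains some $r\in R$. It follows that $a(K)$ is at most the sum of $a(\langle K,r\rangle)$ over those $r\in R$ for which $|\langle K,r\rangle|\le m$. Each of these subgroups has order at least $2|K|$, so the induction hypothesis gives
$$a(K)\le i^2\cdot i^{2(\log(m/|K|)-1)},$$
which is (\ref{induct}).
\end{proof}

\begin{lem}\label{local}
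Let $G$ be a finite group and $I$ an integer with $1\le I<|G|$. Then at least one of the following holds:
\begin{enumerate}[\rm(a)]
\item some nontrivial element of $G$ lies in every subgroup of index at most $I$;
\item $G$ has a subgroup $L$ with $I<|L|\le I^2$.
\end{enumerate}
In case {\rm(b)}, if $[G:H]\le I$, then $H\cap L$ is a nontrivial subgroup of index at most $I$ in $L$.
\end{lem}

\begin{proof}
If $N\ne1$ in Lemma \ref{chain}, then (a) holds. Otherwise, let $L$ be the first term of the chain whose order exceeds $I$. The last assertion follows from $[L:H\cap L]\le[G:H]\le I<|L|$.
\end{proof}

\section{Random Sequences}

Given a sequence $x_1,x_2,\ldots$ in $G$ and a subgroup $H$, let $H_t$ be the subgroup generated by those elements $x_a^{-1}x_b$, $1\le a<b\le t$, which belong to $H$. If $f$ hides $H$, then $H_t$ can be read off from $f(x_1),\ldots,f(x_t)$. We show that a single sequence satisfies $H_t=H$ for every $H$, as soon as $t$ is large enough in terms of the index of $H$. The passage from a random sequence to a fixed one is the usual union bound over all inputs, as in Adleman \cite{Ad}.

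\begin{lem}\label{birthday}
Let $H\le G$ have order $m$ and index $i$, let $t$ be a positive multiple of $4$, and let $x_1,\ldots,x_t$ be independent uniformly distributed elements of $G$. Then
$$\Pr[H_t\ne H]\le m\bigl(e^{-t/16}+e^{-t^2/(32i)}\bigr).$$
\end{lem}

\begin{proof}
Call $j$ a \emph{repeat} if $x_jH=x_aH$ for some $a<j$, and in that case let $a(j)$ be the least such $a$. Let $R_j$ be the number of repeats in $\{1,\ldots,j\}$.

Condition on all the cosets $x_jH$, and on the elements $x_j$ for which $j$ is not a repeat. The $R_t$ elements $x_{a(j)}^{-1}x_j$, where $j$ runs over the repeats, are then independent and uniformly distributed in $H$, and they belong to $H_t$. Let $Z_s$ be the index in $H$ of the subgroup generated by the first $s$ of them if this subgroup is proper, and let $Z_s=0$ otherwise. A uniform element of $H$ lies outside a given proper subgroup with probability at least $1/2$, and adjoining it then at least halves the index. Thus $\mathbb E Z_{s+1}\le\frac34\mathbb E Z_s$, and $Z_0\le m$. Removing the conditioning, we obtain
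\begin{equation}\label{gen}
\Pr[H_t\ne H]\le m\,\mathbb E\bigl[(3/4)^{R_t}\bigr].
\end{equation}

The event $R_t>t/4$ contributes at most $(3/4)^{t/4}\le e^{-t/16}$ to the expectation in (\ref{gen}). To bound the rest, set $W_j=(3/4)^{R_j}$ if $R_j\le t/4$ and $W_j=0$ otherwise. Suppose $j>t/2$ and $R_{j-1}\le t/4$. Then $x_1,\ldots,x_{j-1}$ meet $j-1-R_{j-1}\ge t/4$ cosets of $H$, so the conditional probability that $j$ is a repeat is at least $t/(4i)$. Since $W_{j-1}=0$ implies $W_j=0$, we have in all cases
$$\mathbb E[W_j\mid x_1,\ldots,x_{j-1}]\le e^{-t/(16i)}W_{j-1}\qquad(t/2<j\le t).$$
As $W_{t/2}\le1$, this gives $\mathbb E W_t\le e^{-t^2/(32i)}$, and the lemma follows.
\end{proof}

For each divisor $j$ of $n=|G|$, define
$$\lambda_G(j)=\log(2j)\log(2n/j),\qquad
\tau_G(j)=4\Bigl\lceil 2\sqrt{j\lambda_G(j)}+8\lambda_G(j)\Bigr\rceil .$$

\begin{prop}\label{universal}
Every finite group $G$ contains a sequence $x_1,x_2,\ldots$ such that $H_t=H$ for all $H\le G$ and all $t\ge\tau_G([G:H])$.
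\end{prop}

\begin{proof}
Choose the $x_j$ independently and uniformly. Fix a factorization $n=im$ and put $\lambda=\lambda_G(i)$, $t=\tau_G(i)$. Then $t/16\ge2\lambda$ and $t^2/(32i)\ge2\lambda$. By Proposition \ref{count} and Lemma \ref{birthday}, the probability that $H_t\ne H$ for some subgroup $H$ of index $i$ is at most
$$i^{2\log m}\cdot 2m\cdot 2^{-2\lambda}=\frac1{2mi^2},$$
because $2^{2\lambda}=4i^2m^2\,i^{2\log m}$. The sum of these bounds over all $i$ is less than $1$. Since $H_t$ increases with $t$, any sequence for which none of these events occurs has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We may assume $n>1$. The algorithm runs in rounds indexed by the powers $I=1,2,4,\ldots$ of $2$ which are less than $n$. It stops as soon as it has found $x\ne y$ with $f(x)=f(y)$, and returns $x^{-1}y$. If this never happens, it reports that $H=1$.

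In round $I$ we apply Lemma \ref{local}. If (a) holds, we query the identity and the element given there. Otherwise we take the subgroup $L$ of (b) and the sequence provided by Proposition \ref{universal} for $L$, and we query its first
$$\max\{\tau_L(j)\mid j\text{ divides }|L|,\ j\le I\}$$
terms. As $|L|\le I^2$, we have $\lambda_L(j)\le2\log^2(2I)$ for these $j$. So the round costs $O(\sqrt I\log2I)$ queries.

Suppose $i\le I$. In case (a), the two elements queried lie in $H$. In case (b), the restriction of $f$ to $L$ hides the nontrivial subgroup $H\cap L$, which has index at most $I$ in $L$. It is therefore generated by quotients $x^{-1}y$ of queried elements with $f(x)=f(y)$, and one of these is nontrivial. In either case the algorithm stops by the end of round $I$.

If $H\ne1$, then $i\le n/2$, so there is a round with $i\le I<2i$. If $H=1$, then every round has $I<n=i$. Hence the answer is correct, and the total cost is $O(\sqrt i\log 2i)$.

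\smallskip
(ii) Let $\tau^*(j)$ be the maximum of $\tau_G(d)$ over the divisors $d$ of $j$. We query the sequence of Proposition \ref{universal} in order, and return $H_t$ at the first time $t$ for which
$$t\ge\tau^*([G:H_t]).$$
As $H_t\le H$, the index $i$ divides $[G:H_t]$. So at the stopping time we have $t\ge\tau_G(i)$, whence $H_t=H$. On the other hand, $H_t=H$ when $t=\tau^*(i)$, so the algorithm has stopped by then.

It remains to estimate $\tau^*(i)$. If $d$ divides $i$, then
$$\lambda_G(d)\le\log(2i)\bigl(\log(2m)+\log(i/d)\bigr).$$
Since $d\log(i/d)\le i$, we get $d\lambda_G(d)\le2i\lambda$. Also $\lambda_G(d)\le\lambda+\log^2(2i)=\lambda+O(\sqrt i)$. Therefore $\tau^*(i)=O(\sqrt{i\lambda}+\lambda)$.
\end{proof}

\section{Solvable Groups}

Let $G$ act on the left cosets of $H$, and write $\omega$ for the coset $H$. Then $f(x)=f(y)$ if and only if $x\omega=y\omega$, and we wish to find the stabilizer of $\omega$. We follow the standard orbit--stabilizer algorithm for solvable groups \cite[Chapter 8]{HEO}. Instead of listing each orbit, we test membership in it by the baby-step giant-step method of Shanks \cite{Sh}. The baby steps are shared among all the tests; a related use of nested sets of unequal sizes occurs in the abelian algorithm of \cite{YL}.

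We first recall the fact on which the orbit--stabilizer algorithm rests.

\begin{lem}\label{dichotomy}
Let $K\lhd L\le G$, where $[L:K]=p$ is prime, and let $g\in L\setminus K$.
\begin{enumerate}[\rm(a)]
\item If $g\omega=z\omega$ for some $z\in K$, then $L\omega=K\omega$, and $H\cap L=\langle H\cap K,z^{-1}g\rangle$ has order $p\,|H\cap K|$.
\item If $g\omega\notin K\omega$, then $L\omega$ is the disjoint union of the sets $g^dK\omega$, $0\le d<p$, and $H\cap L=H\cap K$.
\end{enumerate}
\end{lem}

\begin{proof}
The cyclic group $L/K$ permutes the $K$-orbits in $L\omega$ transitively. There is one orbit in case (a), and there are $p$ orbits in case (b). The order of $H\cap L$ is $|L|/|L\omega|$. In case (a), $H\cap K$ therefore has prime index in $H\cap L$, and $z^{-1}g$ belongs to $H\cap L$ but not to $K$.
\end{proof}

Now let $G$ be solvable. Fix a composition series $1=G_0<\cdots<G_t=G$ and elements $g_j\in G_j\setminus G_{j-1}$. We say that step $j$ is of \emph{type} (a) or (b) according to which case of Lemma \ref{dichotomy} holds for $(K,L,g)=(G_{j-1},G_j,g_j)$.

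Suppose the types of the steps before step $j$ are known, and put $K=G_{j-1}$. Let $b_1,\ldots,b_s$ be, in order, the chosen elements for the steps of type (b) so far, and let $q_1,\ldots,q_s$ be the corresponding primes. Put $Q_a=q_1\cdots q_a$, with $Q_0=1$, and $Q=Q_s$. For $0\le u<Q$, write $u=\sum_{a=1}^s d_aQ_{a-1}$ with $0\le d_a<q_a$, and define
$$y_u=b_s^{d_s}\cdots b_1^{d_1}.$$
By Lemma \ref{dichotomy}, the points $y_u\omega$ run through $K\omega$ without repetition; in particular, $Q\le i$. Later steps of type (b) extend the list $y_0,y_1,\ldots$, but do not change the terms already defined.

\begin{lem}\label{giant}
For every integer $B$ with $1\le B\le Q$, one can construct from $b_1,\ldots,b_s$ a set $X\subseteq K$ such that $|X|\le4Q/B$ and
$$K\omega=\{xy_u\omega\mid x\in X,\ 0\le u<B\}.$$
\end{lem}

\begin{proof}
If $B=Q$, take $X=\{1\}$. Otherwise choose $a$ with $Q_{a-1}\le B<Q_a$, and put $c=\lfloor B/Q_{a-1}\rfloor$. Then $1\le c<q_a$ and $B/2<cQ_{a-1}\le B$. Let $X$ consist of the elements
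$$b_s^{d_s}\cdots b_{a+1}^{d_{a+1}}b_a^{ce},\qquad 0\le d_l<q_l\quad(a<l\le s),\qquad 0\le e<\lceil q_a/c\rceil.$$
Dividing the digit $d_a$ by $c$ with remainder, we see that every $y_v$, $0\le v<Q$, has the form $xy_u$ with $x\in X$ and $u<cQ_{a-1}$. Finally,
$$|X|\le\frac Q{Q_a}\cdot\frac{2q_a}c=\frac{2Q}{cQ_{a-1}}\le\frac{4Q}B.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}]
We treat the steps $j=1,\ldots,t$ in order. At step $j$, let $k-1$ be the number of earlier steps of type (a). Set
$$B=\min\bigl(Q,\lceil\sqrt{kQ}\,\rceil\bigr),$$
and take $X$ from Lemma \ref{giant}. We query those $y_u$, $u<B$, which have not been queried before (the baby steps), and all $x^{-1}g_j$, $x\in X$ (the giant steps).

We have $f(x^{-1}g_j)=f(y_u)$ if and only if $g_j\omega=xy_u\omega$. So step $j$ is of type (a) exactly when such an equality occurs, and in that case we record one element $(xy_u)^{-1}g_j$. By Lemma \ref{dichotomy} and induction, the recorded elements are nontrivial and generate $H\cap G_j$. After step $t$, they generate $H$.

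Let $\ell$ be the total number of steps of type (a). Each of them at least doubles the order of $H\cap G_j$, so $\ell\le\log m$. Since the baby steps are never repeated, their total number is at most
$$\bigl\lceil\sqrt{(\ell+1)i}\,\bigr\rceil\le2\sqrt{i\log2m}.$$
A single step uses at most $4\max(1,\sqrt{Q/k})$ giant steps. At the steps of type (b), the values of $Q$ are at most $i/2$, and each is at least twice the previous one. These steps therefore use at most
$$4\sqrt{i/2}\,\sum_{a\ge0}2^{-a/2}<10\sqrt i$$
giant steps in all. At the steps of type (a), $k$ takes each of the values $1,\ldots,\ell$ once, so they use at most
$$4\sum_{k=1}^{\ell}\bigl(1+\sqrt{i/k}\,\bigr)\le4\ell+8\sqrt{i\ell}$$
giant steps. Adding the three estimates proves (ii).

For (i), we stop at the first step of type (a), and report that $H=1$ if there is none. Then $k=1$ throughout, and the cost is at most $\lceil\sqrt i\,\rceil+10\sqrt i+4\sqrt i\le16\sqrt i$.
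\end{proof}

The matching lower bound for detection comes from the usual adversary argument for Simon's problem, cf.\ \cite[Theorem 2.1]{Na}.

\begin{prop}\label{lower}
Let $G=\FF_2^k$, and let $i<2^k$ be a power of $2$. Every deterministic detection algorithm for $G$ makes more than $\sqrt{2i}$ queries on some function hiding a subgroup of index $i$.
\end{prop}

\begin{proof}
Run the algorithm on an injective function, and consider its first $t$ queries, where $\binom t2<i$. A uniformly chosen subgroup of index $i$ contains a given nonzero vector with probability at most $1/i$. Hence some such subgroup $H$ contains no nonzero difference of two queried elements. The answers so far are then consistent both with the trivial subgroup and with $H\ne1$, so another query is needed. Taking $t$ maximal gives $\binom{t+1}2\ge i$, and so $t+1>\sqrt{2i}$.
\end{proof}

\section{Groups with Restricted Composition Factors}

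We use the following factorization theorem of Larsen and Tiep \cite[Theorem 5.3]{LT}, which depends on the classification of finite simple groups; for earlier results of this kind, see Kozma and Lev \cite{KL}.

\begin{thm}\label{product}
If $K$ is a finite group and $2\le x\le|K|$, then $K=XY$ for some subsets $X$ and $Y$ with $|X|\le x$ and $|Y|\le2|K|/x$.
\end{thm}

The conclusion also holds for $1\le x<2$, with $X=\{1\}$ and $Y=K$. We say that a subset of $G$ is \emph{$I$-detecting} if, for every subgroup $H$ of index at most $I$, it contains two distinct elements of the same left coset of $H$. If a product $AB$ contains a nontrivial element of every such $H$, then $A^{-1}\cup B$ is $I$-detecting.

\begin{prop}\label{step}
Let $K<L\le G$ and $|K|\le I<|L|$. Then $G$ has an $I$-detecting subset of size at most $3\sqrt{[L:K]\,I}$. If $K$ is normal of prime index in $L$, it has one of size at most $4\sqrt I$.
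\end{prop}

\begin{proof}
Every subgroup of index at most $I$ meets $L$ nontrivially. The first assertion follows on applying Theorem \ref{product} to $L$ with $x=\sqrt{|L|}$.

For the second, let $g\in L\setminus K$ and $c=\lfloor I/|K|\rfloor$, so that $1\le c<[L:K]$. The set $D=\bigcup_{d=0}^cg^dK$ satisfies $I<|D|\le2I$. If $[G:H]\le I$, then two distinct elements $v\in g^dK$ and $w\in g^{d'}K$ of $D$, with $d\le d'$, lie in the same left coset of $H$. So $v^{-1}w\in g^{d'-d}K\subseteq D$ is a nontrivial element of $H$. It is now enough to cover $D$ by a product $AB$ with $|A|,|B|\le2\sqrt I$.

If $|K|\ge\sqrt I$, write $K=XY$ as in Theorem \ref{product} with $x=|K|/\sqrt I$, and take
$$A=\bigcup_{d=0}^cg^dX,\qquad B=Y.$$
If $|K|<\sqrt I$, put $e=\lceil\sqrt I/|K|\rceil$, and take
$$A=\{g^{ed}\mid0\le d\le c/e\},\qquad B=\bigcup_{d=0}^{e-1}g^dK.$$
In both cases $D\subseteq AB$, and the sizes are as required.
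\end{proof}

\begin{cor}\label{factors}
Let $G$ be a finite group and $b\ge1$.
\begin{enumerate}[\rm(i)]
\item If every non-abelian composition factor of $G$ has order at most $b$, then the detection problem can be solved deterministically with $O(\sqrt{bi})$ queries.
\item If every non-abelian composition factor of $G$ is alternating or sporadic, then it can be solved deterministically with $O(\sqrt{i\log2i})$ queries.
\end{enumerate}
\end{cor}

\begin{proof}
As in the proof of Theorem \ref{main}(i), we query an $I$-detecting set for each power $I$ of $2$ below $|G|$, until two distinct elements give the same value. Only rounds with $I<2i$ are reached. It therefore suffices to find $I$-detecting sets of size $O(\sqrt{bI})$ in case (i) and $O(\sqrt{I\log2I})$ in case (ii).

For (i), apply Proposition \ref{step} to the consecutive terms $K<L$ of a composition series which satisfy $|K|\le I<|L|$.

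For (ii), first refine the series by inserting, for each alternating factor $\AAA_k$, the inverse images of the subgroups $1=\AAA_2<\AAA_3<\cdots<\AAA_k$. Then choose $K<L$ in the same way. If this step is an abelian or sporadic composition factor, Proposition \ref{step} gives a set of size $O(\sqrt I)$. If it comes from $\AAA_{j-1}<\AAA_j$, then $(j-1)!/2\le|K|\le I$. Thus $[L:K]=j=O(\log2I)$, and the proposition again gives the required bound.
\end{proof}

\end{document}
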